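\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}_0}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator*{\argmin}{argmin}
\numberwithin{equation}{section}

\title{Identifiability in Unmatched Linear Regression:\\ A Sharp Bound and an Exact Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a response $Y\in\RR$ and a covariate $X\in\RR^d$ are sampled separately, and that $Y\eqd\beta_0^TX+\epsilon$. We study how far $\beta_0$ is identified when the components of $X$ are independent, with possibly different distributions. If at most one component is Gaussian, then for every $\beta_0$ at most $2^dd!$ regression vectors are compatible with the distribution of $Y$, and this bound is attained. The result holds when the components have moments of all orders, and also when they have finite variances and are not smoother than a Gaussian. No fixed number of moments suffices by itself. Under a mild condition on the zeros of characteristic functions, we also find exactly the distributions for which, in every dimension, almost every $\beta_0$ is determined up to the symmetries of $X$. The only exceptions form an explicit family that extends the stable laws. As an application, we show that for parameters outside finitely many hyperplanes, the regression vector and an unknown noise scale can be estimated at the rate $n^{-1/2}$ from $n$ unmatched observations and a matched sample that grows arbitrarily slowly.
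\end{abstract}

\section{Introduction}

In the linear model
\begin{equation}\label{matched}
Y=\beta_0^TX+\epsilon,
\end{equation}
with $X\in\RR^d$ independent of the noise $\epsilon$, the vector $\beta_0$ can be read off from the joint distribution of $(X,Y)$. When responses and covariates come from different sources, or their links have been removed, only the two marginal distributions can be learned. What remains of \eqref{matched} is
\begin{equation}\label{model}
Y\eqd\beta_0^TX+\epsilon .
\end{equation}
This is the \textit{unmatched}, or \textit{unlinked}, linear regression model. However large the samples are, they cannot distinguish between the elements of
\[
\BB=\{\beta\in\RR^d:\ \beta^TX+\epsilon\eqd\beta_0^TX+\epsilon\}.
\]
The size of $\BB$ therefore decides whether inference on $\beta_0$ is possible at all.

Neighbouring models have more structure. In unmatched monotone regression, the regression function is determined by quantiles, and the main difficulty is the deconvolution \citep{CS16,RW19,BDD21}. In permuted regression, the two samples concern the same units \citep{PWC18}. For the noiseless version with a generic design, \citet{Tsakiris20} showed that $d$ power sum equations leave at most $d!$ candidates.

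Model \eqref{model} was studied by \citet{AB24}. They introduced the deconvolution least squares estimator (DLSE) and proved that it is asymptotically normal when $|\BB|=1$. They also showed that $\BB$ is an ellipsoid for centred Gaussian $X$, and that it consists of the permutations of $\beta_0$ for a class of i.i.d.\ components. They asked for a general identifiability result, and conjectured that asymptotic normality extends to an unknown noise scale. Later, \citet{BDD25} proved that the DLSE approaches the set $\BB$ whatever its size, and \citet{BC26} analysed a likelihood method that uses a matched sample of size proportional to $n$.

For i.i.d.\ components the identifiability question is classical. \citet{Mar39} proved that if the common distribution is non-Gaussian and has all moments, then the absolute values of the coefficients of a linear form are determined up to order. \citet{Lin53} studied the problem without moment assumptions; see also \citet{KLR73}. The work closest to ours is \citet{BSS25}, which considers components with different distributions. It treats scale families and certain Gamma covariates. For $d=2$ it proves $|\BB|\le 8$ when a fourth cumulant is non-zero, and it outlines a recursive use of this result in higher dimensions. The general case is left open there. That paper also draws a parallel with independent component analysis, where identifiability requires at most one Gaussian source \citep{Comon94}. In \eqref{model}, however, only one linear mixture of the $d$ sources is seen.

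\textbf{Our Contribution:} We treat independent components with arbitrary distributions, in every dimension. First, we prove a sharp counting inequality for $\BB$ that needs no moments (Theorem~\ref{count}). It implies that
\[
|\BB|\le 2^d\,d!\qquad\text{for every }\beta_0\text{, if at most one component is Gaussian,}
\]
under either a moment condition or a condition that allows heavy tails (Theorem~\ref{gauss}). Thus the number of signed permutations remains the right bound, although the elements of $\BB$ need no longer be related by permutations. Second, we give a necessary and sufficient condition on a class of distributions for almost every $\beta_0$ to be identified up to the symmetries of $X$ (Theorem~\ref{generic}). For designs without symmetries, this verifies the hypothesis $|\BB|=1$ of the existing theory for almost every $\beta_0$. Third, for independent components and parameters outside finitely many hyperplanes, we prove the conjectured asymptotic normality with unknown noise scale, in a semi-supervised form that does not assume $|\BB|=1$ (Theorem~\ref{ssl}).

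\textbf{Outline of the paper:} Section~\ref{sec:method} turns identifiability into an algebraic question. Section~\ref{sec:main} states the results, Section~\ref{sec:examples} applies them to specific designs, and Section~\ref{sec:disc} lists what remains open. All proofs are given in Appendix~\ref{sec:proofs}.

\section{Methodology}\label{sec:method}

Throughout, $X=[X^1,\dots,X^d]^T$ has independent and non-constant components, and $\epsilon$ is independent of $X$. The case $\epsilon=0$ is allowed. We write $\Phi_Z$ for the characteristic function of a random variable $Z$, and $g_Z=-\log|\Phi_Z|$. Some of our results use the following assumption.
\begin{itemize}
\item[(A0)] Each of $\Phi_{X^1},\dots,\Phi_{X^d},\Phi_\epsilon$ is non-zero on a dense subset of $\RR$.
\end{itemize}
Every $\beta\in\BB$ satisfies
\begin{equation}\label{additive}
\sum_{j=1}^d g_{X^j}(|\beta_j|t)=g_{\beta_0^TX}(t)
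\end{equation}
for all small $t>0$. Under (A0), this holds for all $t$ in a dense open subset of $(0,\infty)$.

We regard \eqref{additive} as a linear equation whose unknowns are dilations. Let $R$ be the ring of finite formal sums $r=\sum_i c_i[a_i]$, with integer $c_i$ and distinct $a_i>0$, where $[a][b]=[ab]$. We set $[0]=0$. For $r\neq0$, let $\tp(r)$ be the largest $a_i$ with $c_i\ne0$. Since $\tp$ is multiplicative, $R$ is an integral domain. It acts on functions by
\[
(rg)(t)=\sum_i c_i\,g(a_it).
\]
This gives two $R$-modules. The module $\mathcal M$ consists of real functions defined on dense open subsets of $(0,\infty)$, two of them being identified if they agree on such a subset. The module $\mathcal M_0$ is defined in the same way with intervals $(0,\delta)$. An element $g$ of a module is \textit{torsion} if $rg=0$ for some $r\ne0$. For instance, $t^2$ is torsion because $[2]-4[1]$ annihilates it.

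When torsion is absent, \eqref{additive} can be transferred to an equation $p_0+\sum_j[\,|\beta_j|\,]p_j=0$ in $R$ itself. There, the highest term of some summand must cancel against that of another. Recording such cancellations one after the other encodes each solution by a binary tree, and a factorisation identity shows that there are at most $d!$ relevant trees.

\section{Main Result}\label{sec:main}

\noindent\textbf{Notation and Definition.} For $\beta\in\RR^d$, let $\supp\beta=\{j:\beta_j\neq0\}$ and $\|\beta\|_0=|\supp\beta|$. The Euclidean norm is $\|\cdot\|$, and ``almost every'' refers to Lebesgue measure.

We call a random variable $Z$ \textit{exceptional} if there are $k\ge1$ and vectors $a,b\in[0,\infty)^k$, which are not permutations of each other, such that
\begin{equation}\label{exceptional}
\prod_{i=1}^k|\Phi_Z(a_it)|=\prod_{i=1}^k|\Phi_Z(b_it)|
\end{equation}
for all $t$. We call $Z$ \textit{locally exceptional} if such an identity holds near $t=0$. Identity \eqref{exceptional} says that two essentially different linear forms in i.i.d.\ copies of the symmetrisation of $Z$ have the same distribution. So the exceptional distributions are those whose symmetrisation is already non-identifiable in the i.i.d.\ setting.

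We call $Z$ \textit{polystable} if there are $\lambda_1,\dots,\lambda_k\in\CC$ and complex polynomials $P_1,\dots,P_k$ with
\begin{equation}\label{polystable}
\Phi_Z(t)=\exp\Big(\sum_{i=1}^kP_i(\log t)\,t^{\lambda_i}\Big)\qquad\text{for all }t>0 .
\end{equation}
Stable variables, including Gaussian ones, and their finite independent sums are polystable. Characteristic functions of this form go back to \citet{Lin53}.

\subsection{The Number of Compatible Regression Vectors}

Call $\beta$ \textit{regular} if none of the partial sums $\sum_{j\in I}\beta_jX^j$, with $\emptyset\ne I\subseteq\supp\beta$, is exceptional.

\begin{theorem}\label{count}
Assume (A0). Then, for every $\beta_0\in\RR^d$,
\begin{equation}\label{kraft}
\sum_{\beta\in\BB,\ \beta\ \mathrm{regular}}\frac{(d-\|\beta\|_0)!}{2^{\|\beta\|_0}}\ \le\ d!\,.
\end{equation}
In particular, $\BB$ has at most $2^dd!$ regular elements. Without (A0), the same holds if regularity is defined with ``locally exceptional'' in place of ``exceptional''.
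\end{theorem}

Equality can occur in \eqref{kraft} even when no two components agree up to scale; see Example~\ref{dice}. The inequality also shows that at most $(2d)^s$ regular elements of $\BB$ have $\|\beta\|_0\le s$.

To use Theorem~\ref{count}, we need to know which linear forms are exceptional. Under either of the following assumptions, only the Gaussian components matter.
\begin{itemize}
\item[(A1)] Every $X^j$ has finite moments of all orders.
\item[(A2)] Assumption (A0) holds, and there are $\alpha\in(0,2]$ and $C>0$ with the following property. For every non-Gaussian $X^j$ we have $\EE|X^j|^\alpha<\infty$, and $\Phi_{X^j}$ either has a real zero or satisfies $|\Phi_{X^j}(t)|\ge \exp(-Ct^\alpha)$ for all $t\geq1$.
\end{itemize}
Assumption (A1) puts no restriction on the noise. For $\alpha=2$, the lower bound in (A2) says that $X^j$ is not smoother than a Gaussian, in the sense used in deconvolution.

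\begin{theorem}\label{gauss}
Assume (A1) or (A2). Let $X^1,\dots,X^{d_0}$ be non-Gaussian and $X^{d_0+1},\dots,X^d$ Gaussian. Then the following statements hold for every $\beta_0\in\RR^d$.
\begin{enumerate}
\item[(i)] The vector $[\beta_1,\dots,\beta_{d_0}]^T$ takes at most $2^{d_0}d_0!$ values as $\beta$ ranges over $\BB$.
\item[(ii)] Let $\beta\in\BB$, and let $\beta'$ have the same first $d_0$ coordinates. Then $\beta'\in\BB$ if and only if $\sum_{j>d_0}\beta_j'X^j$ and $\sum_{j>d_0}\beta_jX^j$ have the same mean and variance.
\item[(iii)] If at most one component is Gaussian, then $|\BB|\le2^dd!$.
\end{enumerate}
Consequently, for centred $X$, the set $\BB$ is finite for every $\beta_0$ if and only if at most one component is Gaussian.
\end{theorem}

One might hope that finite variances, or a condition on fourth moments, would be enough in Theorem~\ref{gauss}. The next proposition shows that they are not. Its construction is a variant of the examples of \citet{Lin53} and of the pseudostable laws of \citet{Ole03}.

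\begin{proposition}\label{counter}
For every $p\geq4$ there is a symmetric variable $Z$ with $\EE|Z|^p<\infty$, a positive characteristic function and a negative fourth cumulant, for which the following holds. If $d\ge4$ and the components of $X$ are distributed as $Z$, then $\BB$ is uncountable for almost every $\beta_0$.
\end{proposition}

\subsection{Identifiability for Almost Every Regression Vector}

A square matrix is \textit{monomial} if each row and each column has exactly one non-zero entry. Let
\[
\mathcal G=\{A\text{ monomial}:\ A^TX\eqd X\}.
\]
This is a finite group, since $cX^j\eqd X^j$ forces $|c|=1$. It exchanges components that have the same distribution up to a factor, and it changes the signs of symmetric components. We always have $\mathcal G\beta_0\subseteq\BB$. The next theorem says when there is typically nothing else in $\BB$. It makes no moment assumption.

\begin{theorem}\label{generic}
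\leavevmode
\begin{enumerate}
\item[(i)] Assume (A0). If no component of $X$ is polystable, then $\BB=\mathcal G\beta_0$ for almost every $\beta_0$.
\item[(ii)] If $Z$ is polystable, $d$ is large enough and the components of $X$ are distributed as $Z$, then $\BB$ is uncountable for almost every $\beta_0$.
\end{enumerate}
\end{theorem}

Hence, under (A0), a class of non-degenerate distributions contains no polystable law if and only if all designs with independent components from that class satisfy $\BB=\mathcal G\beta_0$ almost everywhere. In the situation of (i), we have $|\BB|=1$ for almost every $\beta_0$ if and only if $X^i\eqd cX^j$ holds only for $i=j$ and $c=1$.

\subsection{Application to Semi-supervised Learning}

We now let the scale of the noise be unknown:
\[
Y\eqd\beta_0^TX+\sigma_0\epsilon=\theta_0^TW,\qquad \theta_0=(\beta_0,\sigma_0),\quad W=(X,\epsilon).
\]
The distribution function $F^\epsilon$ is known, and $\theta_0$ is an interior point of a compact convex set $\Theta\subset\RR^d\times(0,\infty)$. We observe two independent i.i.d.\ samples $\{X_i\}_{i=1}^n$ and $\{Y_i\}_{i=1}^n$. Write $F^Y$ and $F_n^Y$ for the true and the empirical distribution function of the response, and put $K_\theta(x,y)=F^\epsilon((y-\beta^Tx)/\sigma)$. The criterion of \citet{AB24}, extended by the scale parameter, is
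\[
\DD_n(\theta)=\int\Big(F_n^Y(y)-\frac1n\sum_{i=1}^nK_\theta(X_i,y)\Big)^2dF_n^Y(y).
\]
Given a pilot estimator $\tilde\beta$, we define
\begin{equation}\label{estimator}
\hat\theta_n\in\argmin_{\theta=(\beta,\sigma)\in\Theta}\ \big\{\DD_n(\theta)+n^{-3/4}\|\beta-\tilde\beta\|^2\big\}.
\end{equation}
Let $\Theta_0=\{\theta\in\Theta:\theta^TW\eqd Y\}$. Let $\Delta$ be the infimum of $\|\beta-\beta_0\|$ over $(\beta,\sigma)\in\Theta_0\setminus\{\theta_0\}$, with $\Delta=\infty$ if this set is empty. Finally, set
\[
S(y)=\EE\,\nabla_\theta K_{\theta_0}(X,y),\qquad U=\int SS^TdF^Y,\qquad \Omega=\mathrm{Cov}\Big(\int\zeta_1S\,dF^Y\Big),
\]
where $\zeta_i(y)=\mathbf 1\{Y_i\le y\}-K_{\theta_0}(X_i,y)$.

\begin{theorem}\label{ssl}
Suppose that $\EE\|W\|^2<\infty$, that the $d+1$ components of $W$ satisfy (A1) or (A2), and that at most one of them is Gaussian. Suppose also that $\epsilon$ has a continuous density $f^\epsilon$ such that $(1+|z|)f^\epsilon(z)$ is bounded. Then $\Delta>0$. Moreover, there is a finite union of hyperplanes $\mathcal H\subset\RR^{d+1}$, depending only on the distribution of $W$, such that $U$ is positive definite whenever $\theta_0\notin\mathcal H$. For such $\theta_0$, if $\tilde\beta=O_\PP(1)$ and $\PP(\|\tilde\beta-\beta_0\|\le\Delta/3)\to1$, then
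\[
\sqrt n(\hat\theta_n-\theta_0)\stackrel{d}{\to}\mathcal N(0,U^{-1}\Omega U^{-1}).
\]
If $\Theta_0=\{\theta_0\}$, the same limit holds without the pilot and the penalty.
\end{theorem}

The least squares slope computed from $m$ matched pairs is a valid pilot as soon as $m\to\infty$, however slowly. The matched data only have to select one element of a finite list, and the precision comes from the unmatched data.

\section{Applications to Specific Designs}\label{sec:examples}

\begin{example}[Common distributions]
An infinitely divisible $Z$ with finite variance satisfies $g_Z(t)\le\mathrm{Var}(Z)t^2/2$, by the L\'evy--Khintchine formula. This covers the Poisson, Gamma, Laplace, logistic and log-normal distributions, and the Student and Pareto distributions with finite variance \citep{SvH04}. A uniform characteristic function has isolated real zeros. A binomial one either has isolated real zeros or is bounded away from zero.

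So any design built from these distributions satisfies (A2) with $\alpha=2$, provided that $\Phi_\epsilon$ is non-zero on a dense set. Therefore $|\BB|\le2^dd!$ for every $\beta_0$, also if one Gaussian component is included. By Lemma~\ref{onlygauss}, none of the non-Gaussian distributions just listed is polystable, so Theorem~\ref{generic} applies to them as well. For instance, Gamma components with pairwise different shapes give $|\BB|=1$ for almost every $\beta_0$.
\end{example}

\begin{example}[The bound is attained]\label{dice}
Let $n_1,\dots,n_d\ge2$ be integers, and let $X^j$ be a centred version of the uniform distribution on $\{0,\dots,n_j-1\}$. For a permutation $\pi$ and any choice of signs, put
\[
\beta_{\pi(k)}=\pm\, n_{\pi(1)}\cdots n_{\pi(k-1)},\qquad k=1,\dots,d .
\]
By uniqueness of mixed radix expansions, $\beta^TX$ has the centred uniform distribution on $n_1\cdots n_d$ consecutive integers. These $2^dd!$ vectors are distinct, so by Theorem~\ref{gauss} they form the whole of $\BB$ when $\beta_0$ is one of them. If the $n_j$ are distinct, $\mathcal G$ contains only the $2^d$ sign changes. Thus ``almost every'' cannot be replaced by ``every'' in Theorem~\ref{generic}(i).
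\end{example}

\begin{example}[Dependent covariates]
Let $X=AV$, where $A$ is a $d\times k$ matrix of rank $d$. Suppose that $V$ has $k$ independent non-constant components which satisfy (A1) or (A2), at most one of them Gaussian. Since $\beta^TX=(A^T\beta)^TV$ and $\beta\mapsto A^T\beta$ is injective, we get $|\BB|\le2^kk!$. The case $k=d$ includes linear structural equation models with such errors. In that case, if (A0) holds for $V$ and no component of $V$ is polystable, Theorem~\ref{generic}(i) applies to $A^T\beta_0$.
\end{example}

\begin{example}[Several responses]
Let $Y\eqd B_0X+\epsilon$ take values in $\RR^q$, and assume (A1) with at most one Gaussian component. Given finitely many compatible matrices $B$, choose $u\in\RR^q$ such that the vectors $B^Tu$ are distinct. All of them are compatible with the response $u^TY$. Hence there are at most $2^dd!$ compatible matrices, whatever $q$ is.
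\end{example}

\section{Discussion and Future Research Directions}\label{sec:disc}

For independent covariates, losing the link between $X$ and $Y$ usually leaves only a finite ambiguity about $\beta_0$. Allowing the components to have different distributions does not increase the largest possible size of this ambiguity. Failures beyond the bound $2^dd!$ can always be traced to a linear form whose symmetrisation is non-identifiable in the i.i.d.\ setting.

Several questions remain. Our arguments need independence, possibly after a linear transformation. Some restriction on the dependence is necessary, since $\BB$ is a sphere for spherically symmetric designs, but we do not know the right one. We have not described the null set in Theorem~\ref{generic} explicitly, nor classified the cases of equality in \eqref{kraft}. Theorem~\ref{ssl} is pointwise in $\theta_0$ and keeps $d$ fixed. Lower bounds on $\Delta$ and on the eigenvalues of $U$ would be needed to let the dimension grow. Finally, the criterion in \eqref{estimator} is not convex, and we have not addressed its computation.

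\appendix
\section{Supplementary Material}\label{sec:proofs}

We use two classical facts \citep[see][]{Luk70}. By Cram\'er's theorem, if a sum of independent variables is Gaussian or constant, then so is each summand. By Marcinkiewicz's theorem, a characteristic function of the form $e^P$, with $P$ a polynomial, has $\deg P\le2$.

\subsection{A Counting Proposition and Its Proof}

\begin{lemma}\label{embed}
Let $M$ be a finitely generated $R$-module. There is an $R$-linear map $L:M\to R^k$, for some $k$, whose kernel is the set of torsion elements. Given finitely many non-torsion elements, there is an $R$-linear map $\ell:M\to R$ that is non-zero on each of them and zero on all torsion elements. The same holds if $R$ is defined with real coefficients.
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the field of fractions of $R$. The natural map from $M$ to the finite-dimensional vector space $M\otimes_R\mathbb K$ has the torsion elements as its kernel. Take coordinates in a basis, and multiply them by a common denominator of the coordinates of the generators. This gives $L=(L_1,\dots,L_k)$. If $g$ is not torsion, then $z\mapsto\sum_iz^iL_i(g)$ is a non-zero polynomial over $\mathbb K$ and has finitely many roots. So $\ell=\sum_iz^iL_i$ works for a suitable integer $z$.
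\end{proof}

The next proposition is the core of the paper. It concerns a unit equation without vanishing subsums. General results on such equations \citep{ESS02,EZ08} give bounds that depend on the rank of the group of unknowns, which is infinite here. We use the order on that group instead. The factorisation \eqref{WH} below is of the kind familiar from fluctuation theory \citep{Spi56} and from factorisations of free monoids \citep{Sch65}.

\begin{proposition}\label{trees}
Let $g_0,\dots,g_d$ be elements of an $R$-module. Let $\mathcal A$ be the set of all $a\in[0,\infty)^d$ such that $g_0+\sum_{j=1}^d[a_j]g_j$ is torsion, while $\sum_{j\in I}[a_j]g_j$ is not torsion for any non-empty $I\subseteq\supp a$. Then
\[
\sum_{a\in\mathcal A}(d-\|a\|_0)!\le d!\,.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: reduction to $R$.} If $g_0$ is torsion, then $\mathcal A=\{0\}$ and the claim holds. Assume that it is not. It suffices to prove the bound for each finite subset of $\mathcal A$, which we again call $\mathcal A$.

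Apply Lemma~\ref{embed} to the module generated by $g_0,\dots,g_d$. We obtain a map $\ell$ that is non-zero on $g_0$ and on all sums $\sum_{j\in I}[a_j]g_j$ with $a\in\mathcal A$ and $\emptyset\neq I\subseteq\supp a$. Put $p_j=\ell(g_j)$. If $p_j=0$, then $j$ lies in the support of no $a\in\mathcal A$, and we redefine $p_j=[1]$.

For $a\in\mathcal A$, set $a_0=1$ and $J_a=\{0\}\cup\supp a$. Then
\begin{equation}\label{unit}
\sum_{j\in J_a}[a_j]p_j=0,\qquad\text{and}\qquad\sum_{j\in I}[a_j]p_j\ne0\quad\text{for }\emptyset\ne I\subsetneq J_a .
\end{equation}
For sets $I$ containing $0$, the second statement follows by passing to the complement in $J_a$.

\textit{Step 2: a family of trees.} We define trees recursively, using only $p_0,\dots,p_d$. A tree $T$ has a set of leaves $I_T\subseteq\{0,\dots,d\}$, positive weights $(w_j)_{j\in I_T}$, and the value
\[
v_T=\sum_{j\in I_T}[w_j]p_j .
\]
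Whenever we form a tree with non-zero value, we multiply all its weights by a common factor so that $\tp(v_T)=1$. We call $T$ \textit{closed} if $v_T=0$ and $0\in I_T$. We call it \textit{negative} if the coefficient of $[1]$ in $v_T$ is negative. All other trees are called \textit{positive}. The trees are the following objects.
\begin{itemize}
\item For each $j\in\{0,\dots,d\}$ there is one tree with the single leaf $j$.
\item If $T'$ is positive, $T''$ is negative, and their sets of leaves are disjoint, then the pair $(T',T'')$ is a tree. It inherits the leaves and weights of $T'$ and $T''$, and is then normalised.
\end{itemize}

\textit{Step 3: every solution comes from a closed tree.} Fix $a\in\mathcal A$. We maintain a partition of $J_a$ into the sets of leaves of trees $T_1,\dots,T_k$, together with numbers $\mu_i>0$ such that $a_j=\mu_iw_j$ on the leaves of $T_i$. We start with the one-leaf trees.

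Suppose that $k\ge2$. By \eqref{unit}, every $v_{T_i}$ is non-zero and $\sum_i[\mu_i]v_{T_i}=0$. Let $\mu=\max_i\mu_i$. The coefficient of $[\mu]$ in this sum is the sum of the leading coefficients of those $v_{T_i}$ with $\mu_i=\mu$. It vanishes, so one of these trees is positive and another is negative. Replace the two by their pair. Since they have the same factor $\mu$, the vector $a$ is again proportional to the weights of the new tree.

The process ends with a single tree $T$. It has $I_T=J_a$ and $v_T=0$, so it is closed. It also determines $a$, because $a_j=w_j/w_0$ for $j\in I_T$ and $a_j=0$ otherwise. Therefore
\begin{equation}\label{inject}
\sum_{a\in\mathcal A}(d-\|a\|_0)!\le\sum_{T\text{ closed}}(d+1-|I_T|)!\,.
\end{equation}

\textit{Step 4: counting closed trees.} Work in the commutative algebra $\mathbb Q[x_0,\dots,x_d]/(x_0^2,\dots,x_d^2)$, and put $s=x_0+\dots+x_d$. Let $Q_+$, $Q_-$ and $Q_0$ be the sums of $\prod_{j\in I_T}x_j$ over the positive, negative and closed trees. Products of monomials with a common variable vanish, so the recursive definition says that $Q_++Q_-+Q_0=s+Q_+Q_-$. Equivalently,
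\begin{equation}\label{WH}
(1-Q_+)(1-Q_-)=1-s+Q_0 .
\end{equation}
Elements without constant term are nilpotent, so we may take formal logarithms. Every monomial of $Q_0$ contains $x_0$. Hence $Q_0^2=0$, and
\[
\log(1-s+Q_0)=\log(1-s)+\frac{Q_0}{1-s}.
\]
It follows that
\[
-\log(1-s)=\frac{Q_0}{1-s}+\sum_{k\ge1}\frac{Q_+^k+Q_-^k}{k}.
\]
Compare the coefficients of $x_0x_1\cdots x_d$. On the left, the coefficient is $(d+1)!/(d+1)=d!$. Each square-free monomial of degree $k$ has coefficient $k!$ in $(1-s)^{-1}$, so the first term on the right contributes the right side of \eqref{inject}. The remaining terms have non-negative coefficients. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{count}}

\begin{proof}
In \eqref{exceptional}, the element $r=\sum_i[a_i]-\sum_i[b_i]$ is non-zero exactly when $a$ and $b$ are not permutations of each other. Every element of $R$ has this form, since $[0]=0$. So $Z$ is locally exceptional if and only if $g_Z$ is torsion in $\mathcal M_0$. If $\Phi_Z$ is non-zero on a dense set, then by continuity $Z$ is exceptional if and only if $g_Z$ is torsion in $\mathcal M$.

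Apply Proposition~\ref{trees} with $g_0=-g_{\beta_0^TX}$ and $g_j=g_{X^j}$, in $\mathcal M$ for the first claim and in $\mathcal M_0$ for the local version. By \eqref{additive}, each regular $\beta\in\BB$ gives an element $(|\beta_j|)_j$ of $\mathcal A$. Each $a\in\mathcal A$ comes from at most $2^{\|a\|_0}$ vectors $\beta$. This proves \eqref{kraft}. Every term of the sum in \eqref{kraft} is at least $2^{-d}$, which gives the bound $2^dd!$.
\end{proof}

\subsection{Proof of Theorem \ref{gauss}}

Part (a) of the next lemma is the cumulant argument of \citet{Mar39}.

\begin{lemma}\label{onlygauss}
Let $a_1>\dots>a_k>0$, and let $c_1,\dots,c_k$ be non-zero real numbers. Let $t_0\in(0,\infty]$ be the smallest positive zero of $\Phi_Z$, and consider the relation
\begin{equation}\label{relation}
\sum_{i=1}^kc_i\,g_Z(a_it)=0 .
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{relation} holds for all small $t>0$ and $Z$ has all moments, then $Z$ is Gaussian or constant.
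\item[(b)] If \eqref{relation} holds on $(0,t_0/a_1)$, then $t_0=\infty$. If in addition $\EE|Z|^\alpha<\infty$ and $g_Z(t)=O(t^\alpha)$ as $t\to\infty$, for some $\alpha\in(0,2]$, then $Z$ is Gaussian or constant.
\end{enumerate}
Every polystable $Z$ satisfies a relation \eqref{relation} on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $Z^*$ be the difference of two independent copies of $Z$, so that $\log\Phi_{Z^*}=-2g_Z$.

(a) Comparing Taylor coefficients shows that the cumulants of $Z^*$ satisfy $\kappa_n\sum_ic_ia_i^n=0$. The sum is non-zero for large $n$, so only finitely many $\kappa_n$ are non-zero. The formal series $\sum_n\EE(Z^*)^nz^n/n!$ is therefore the exponential of a polynomial, and it converges everywhere. Hence $\Phi_{Z^*}$ is the exponential of a polynomial. The theorems of Marcinkiewicz and Cram\'er give the claim.

(b) If $t_0<\infty$, let $t\uparrow t_0/a_1$. The first term of \eqref{relation} is unbounded and the others stay bounded, which is impossible.

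Now assume the additional conditions. Dominated convergence, applied to $\EE(1-\cos tZ^*)/t^\alpha$, shows that $g_Z(t)/t^\alpha$ has a limit $\gamma$ as $t\downarrow0$. Here $\gamma=\mathrm{Var}(Z)/2$ if $\alpha=2$, and $\gamma=0$ otherwise. The function
\[
h(u)=e^{-\alpha u}g_Z(e^u)-\gamma
\]
is thus continuous and bounded on $\RR$, and it tends to $0$ at $-\infty$. By \eqref{relation}, the sum $\sum_ic_ia_i^\alpha h(u+\log a_i)$ is constant, and letting $u\to-\infty$ shows that it is zero. So the distributional Fourier transform $\hat h$ is supported by the real zeros of the entire function $\xi\mapsto\sum_ic_ia_i^{\alpha+\ii\xi}$. These form a discrete set.

Let $\chi$ be a Schwartz function such that $\hat\chi$ has compact support containing at most one of these zeros. Then $(h\star\chi)(u)=P(u)e^{\ii\xi_0u}$ for a polynomial $P$ and a real $\xi_0$. By dominated convergence this function tends to $0$ at $-\infty$, so $P=0$. A partition of unity gives $\hat h=0$. Hence $g_Z(t)=\gamma t^2$, and Cram\'er's theorem completes the proof of (b).

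Finally, if $Z$ is polystable, then the dilates of $g_Z$ lie in a finite-dimensional space by \eqref{polystable}, so they are linearly dependent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
Let $Z=\sum_{j\in I}\beta_jX^j$, where $\emptyset\ne I\subseteq\{1,\dots,d_0\}$ and $\beta_j\ne0$ for $j\in I$. By Cram\'er's theorem, $Z$ is neither Gaussian nor constant. Under (A1), Lemma~\ref{onlygauss}(a) shows that $g_Z$ is not torsion in $\mathcal M_0$.

Under (A2), suppose that $g_Z$ is torsion in $\mathcal M$. By continuity, the corresponding relation holds on $(0,t_0/a_1)$, so $\Phi_Z$ has no real zero by Lemma~\ref{onlygauss}(b). Then no $\Phi_{X^j}$ with $j\in I$ has a real zero, and (A2) gives $g_Z(t)=O(t^\alpha)$. This contradicts the second statement of Lemma~\ref{onlygauss}(b).

The Gaussian components contribute a multiple of $t^2$ to \eqref{additive}, and this function is torsion. Apply Proposition~\ref{trees} in dimension $d_0$, with $g_0=-g_{\beta_0^TX}$ and $g_j=g_{X^j}$. It shows that $(|\beta_j|)_{j\le d_0}$ takes at most $d_0!$ values on $\BB$, which proves (i).

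For (ii), equality of means and variances is clearly sufficient. It is also necessary, as one sees by cancelling the common factors of the two characteristic functions near $0$. If $d_0=d-1$, then (ii) leaves at most two values of $\beta_d$ for each value in (i), and (iii) follows. If $X$ is centred and $d_0\le d-2$, then (ii) shows that $\BB$ contains an ellipse whenever $\beta_{0,d}\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}

We need the uniqueness theorem for mean-periodic functions \citep{Sch47,Kah54}, in the following form. Fix a non-zero $r=\sum_in_i[e^{\tau_i}]\in R$. Let $\mathcal V$ be the space of continuous functions $F:\RR\to\CC$ such that
\begin{equation}\label{difference}
\sum_in_iF(u+\tau_i)=0\qquad\text{for all }u\in\RR .
\end{equation}
Then there are linear maps $F\mapsto P_{F,\lambda}$, $\lambda\in\CC$, from $\mathcal V$ to the polynomials, with two properties. First, the map sending $F$ to the function $P_{F,\lambda}(u)e^{\lambda u}$ commutes with translations. Second, if only finitely many $P_{F,\lambda}$ are non-zero, then $F(u)=\sum_\lambda P_{F,\lambda}(u)e^{\lambda u}$. Finite sums of this form are called exponential polynomials.

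We also use an elementary fact. A continuous function that satisfies \eqref{difference} for all sufficiently negative $u$ agrees near $-\infty$ with exactly one element of $\mathcal V$. To see this, solve \eqref{difference} for the term with the largest $\tau_i$ and proceed to the right in steps of fixed length.

\begin{proof}[Proof of Theorem~\ref{generic}(i)]
Define the module $\mathcal M'$ like $\mathcal M$, but with values in $\CC/2\pi\ii\mathbb Z$. We may assume that $\beta_0$ has no zero coordinate. Fix signs $s_j,s_j'\in\{-1,1\}$, and write $\beta_{0,j}=s_ja_j$ and $\beta_j=s_j'b_j$ with $a_j>0$ and $b_j\ge0$. Let $\psi_j=\log\Phi_{s_jX^j}$ and $\chi_j=\log\Phi_{s'_jX^j}$, viewed in $\mathcal M'$. If $\beta\in\BB$, then
\begin{equation}\label{twosided}
\sum_{j=1}^d[a_j]\psi_j=\sum_{j=1}^d[b_j]\chi_j .
\end{equation}
In Steps 1--3 we prove the following claim. \textit{There is a countable set $\Lambda\subset(0,\infty)$ such that, for almost every $a$, each solution $b$ of \eqref{twosided} satisfies $b_{\pi(j)}/a_j\in\Lambda$ for all $j$ and some permutation $\pi$.}

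\textit{Step 1: the non-torsion components.} Let $E$ be the set of $j$ for which $\psi_j$ is torsion. Since $\chi_j$ equals $\psi_j$ or its conjugate, $E$ is also the set of $j$ for which $\chi_j$ is torsion. Let $L$ be the map of Lemma~\ref{embed} for the module generated by all $\psi_j$ and $\chi_j$. The support of an element of $R^k$ is the finite set of numbers $c>0$ such that $[c]$ occurs in it. Let $\Gamma$ be the countable multiplicative group generated by the supports of all $L\psi_j$ and $L\chi_j$. For almost every $a$, the cosets $a_j\Gamma$ are distinct.

Apply $L$ to \eqref{twosided}. The support of the left side meets exactly $d-|E|$ cosets of $\Gamma$. The right side has at most $d-|E|$ non-zero terms, each supported in a single coset. So the terms agree one by one: there is a permutation $\pi$ of the complement of $E$ such that, for $j\notin E$,
\[
c_j:=b_{\pi(j)}/a_j\in\Gamma\qquad\text{and}\qquad \eta_j:=\psi_j-[c_j]\chi_{\pi(j)}\ \text{ is torsion.}
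\]
If $E$ is empty, the claim is proved. Otherwise, put $\eta_j=\psi_j$ for $j\in E$, and $J=\{j\in E:b_j>0\}$. There are countably many choices of $\pi$, $(c_j)$ and $J$, so we may fix one. Equation \eqref{twosided} becomes
\begin{equation}\label{alltorsion}
\sum_{j=1}^d[a_j]\eta_j=\sum_{j\in J}[b_j]\chi_j ,
\end{equation}
in which every term is torsion.

\textit{Step 2: passing to mean-periodic functions.} Choose $r\ne0$ that annihilates all $\eta_j$ and all $\chi_j$ with $j\in E$, and let $\mathcal V$ be as above. Near $t=0$, represent each logarithm of a characteristic function by its continuous branch that tends to $0$. Relations in $\mathcal M'$ then hold exactly near $0$, because a continuous function with values in $2\pi\ii\mathbb Z$ and limit $0$ vanishes. Hence there are $F_j,H_j\in\mathcal V$ that agree near $-\infty$ with $\eta_j(e^u)$ and $\chi_j(e^u)$, respectively. Put $x_j=\log a_j$ and $y_j=\log b_j$. By uniqueness of the extension, \eqref{alltorsion} implies
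\begin{equation}\label{shifts}
\sum_{j=1}^dF_j(u+x_j)=\sum_{j\in J}H_j(u+y_j)\qquad\text{for all }u\in\RR .
\end{equation}

Let $j\in E$. Taking real parts in $r\psi_j=0$ and using Lemma~\ref{onlygauss}(b), we see that $\Phi_{X^j}$ has no real zero. The continuous logarithm of $\Phi_{s_jX^j}$ therefore exists on $(0,\infty)$ and is annihilated by $r$ there. It follows that $F_j(u)=\log\Phi_{s_jX^j}(e^u)$ for all $u$. Since $X^j$ is not polystable,
\begin{equation}\label{notpoly}
F_j\text{ is not an exponential polynomial for }j\in E .
\end{equation}

\textit{Step 3: the torsion components.} Let $\mathcal E\subset\RR^d\times\RR^J$ be the set of solutions $(x,y)$ of \eqref{shifts}. By the uniqueness theorem, \eqref{shifts} is equivalent to
\[
\sum_{j=1}^dP_{F_j,\lambda}(u+x_j)e^{\lambda x_j}=\sum_{j\in J}P_{H_j,\lambda}(u+y_j)e^{\lambda y_j}\qquad\text{for all }u\text{ and }\lambda .
\]
The real and imaginary parts of these equations extend to entire functions of $(x,y)$, so locally finitely many of them define $\mathcal E$. Thus $\mathcal E$ is a real analytic set, and hence a countable union of analytic submanifolds \citep[Section 2]{BM88}. By Sard's theorem, almost every $x$ is a regular value of the projection $(x,y)\mapsto x$ on each of them. Through every regular point of such a projection passes an analytic section $x\mapsto y(x)$, defined on a ball, whose graph lies in the submanifold.

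Consider any such section. Divide the functions $x_1,\dots,x_d$ and $y_j(x)$, $j\in J$, into classes, two functions being in the same class if their difference is constant. Let $\xi_1,\dots,\xi_k$ be representatives. Then \eqref{shifts} reads
\[
\sum_{l=1}^kG_l(u+\xi_l(x))=0,
\]
where $G_l\in\mathcal V$ is a sum of translates of those $F_j$ and $-H_j$ that belong to class $l$. By analyticity, there is a line segment $x(z)$ in the ball along which the $\xi_l$ have pairwise different derivatives at $z=0$.

We now use a standard Wronskian argument. The Wronskian at $z=0$ of the functions $e^{\lambda\xi_l(x(z))}$ equals $\prod_le^{\lambda\xi_l(x(0))}$ times a polynomial in $\lambda$. The coefficient of $\lambda^{k(k-1)/2}$ in this polynomial is the Vandermonde determinant of the derivatives, which is non-zero. So these $k$ functions are linearly independent for all but finitely many $\lambda$. For such $\lambda$, consider the identity
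\[
\sum_lP_{G_l,\lambda}\big(u+\xi_l(x(z))\big)\,e^{\lambda\xi_l(x(z))}=0 .
\]
If some $P_{G_l,\lambda}$ were non-zero, the coefficient of the highest power of $u$ would give a non-trivial linear relation with constant coefficients. Hence all of them vanish, and every $G_l$ is an exponential polynomial.

The coordinates $x_1,\dots,x_d$ lie in different classes. By \eqref{notpoly}, the class of each $x_j$ with $j\in E$ must contain some $y_i$. Since $J\subseteq E$, we get $J=E$, and $\pi$ extends to $E$ in such a way that $y_{\pi(j)}(x)-x_j$ is constant for $j\in E$.

Only finitely many germs of sections of this form pass through a given point. So the submanifold has dimension $d$ at each regular point, and near that point it is the graph of a single section. Countably many of these graphs cover all regular points. Therefore only countably many constants $y_{\pi(j)}-x_j$ occur, which proves the claim.

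\textit{Step 4: only symmetries remain.} By the claim, there is a countable set of monomial matrices such that, for almost every $\beta_0$, each element of $\BB$ is $A\beta_0$ for some $A$ in this set. Fix a monomial $A\notin\mathcal G$ and put $V=A^TX$. By (A0), it remains to show that the closed set
\[
N_A=\{\beta_0:\ \beta_0^TV\eqd\beta_0^TX\}
\]
is null. The components of $V$ are independent, so $V^j$ and $X^j$ have different distributions for some $j$. Let $\rho=\Phi_{V^j}/\Phi_{X^j}$.

Suppose that two points of $N_A$ differ only in the $j$th coordinate, and that the ratio $q$ of these coordinates lies in $(0,1)$. Cancelling the other factors gives $\rho(t)=\rho(qt)$ on a dense open set. By Baire's theorem, there is a dense set of $t$ for which $\rho(t)=\rho(q^kt)$ for all $k\geq1$. Letting $k\to\infty$ gives $\rho(t)=1$ on this set. Then $\Phi_{V^j}=\Phi_{X^j}$ by continuity, a contradiction. So each line parallel to the $j$th axis meets $N_A$ in at most three points, and $N_A$ is null by Fubini's theorem.
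\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}(ii)]
Let $\Psi$ be the exponent in \eqref{polystable}, and set $\Psi(-t)=\overline{\Psi(t)}$. The functions $t\mapsto\Psi(at)$ on $(0,\infty)$, with $a\ne0$, span a real vector space of finite dimension $k$. Let $d>k$. On each open orthant, $\beta\mapsto\sum_j\Psi(\beta_j\,\cdot)$ is a real analytic map into this space, and its value determines the distribution of $\beta^TX$. Outside a closed null set its rank is constant, and this rank is at most $k$. By the constant rank theorem, the level set through almost every $\beta_0$ contains a manifold of dimension at least $d-k$.
\end{proof}

\subsection{Proof of Proposition \ref{counter}}

\begin{proof}
Choose an integer $\nu>p$ with $\nu\equiv1\pmod4$. For $\delta\in(0,1]$, let
\[
\Phi(t)=\exp(-t^2-\delta t^4-\delta|t|^\nu).
\]
On $[0,\infty)$ write $\Phi(t)=e^{-t^2}+\delta h_\delta(t)$. Each derivative of $h_\delta$ is bounded by a polynomial times $e^{-t^2}$, uniformly in $\delta$. The lowest odd term in the Taylor series of $h_\delta$ at $0$ is $-t^\nu$. Integrating by parts $\nu+2$ times, we get
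\[
\int_0^\infty h_\delta(t)\cos(xt)\,dt=\sum_{l=0}^{(\nu-1)/2}\frac{(-1)^{l+1}h_\delta^{(2l+1)}(0)}{x^{2l+2}}+O(|x|^{-\nu-2})=\frac{\nu!}{|x|^{\nu+1}}+O(|x|^{-\nu-2}),
\]
uniformly in $\delta$. Here we used that $(\nu-1)/2$ is even. So the integral is positive for $|x|\ge x_0$, where $x_0$ does not depend on $\delta$. It is also bounded uniformly in $x$ and $\delta$.

The inverse Fourier transform of $\Phi$ is the $\mathcal N(0,2)$ density plus $\delta/\pi$ times this integral. For small $\delta$ it is therefore positive everywhere, with tails of order $|x|^{-\nu-1}$. Hence $\Phi$ is the characteristic function of a symmetric variable $Z$ with $\EE|Z|^p<\infty$. Its fourth cumulant is $-24\delta$. The variable $Z$ is polystable, and the proof of Theorem~\ref{generic}(ii) applies with $k=3$.
\end{proof}

\subsection{Proof of Theorem \ref{ssl}}

\begin{proof}
Theorem~\ref{gauss}, applied to $W$ without noise, shows that $\Theta_0$ is finite. Two of its elements with the same $\beta$ have the same $\sigma$, as one sees by comparing variances. Hence $\Delta>0$. With $z=(y-\beta^Tx)/\sigma$, we have
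\begin{equation}\label{gradient}
\nabla_\theta K_\theta(x,y)=-\sigma^{-1}f^\epsilon(z)\,(x,z),\qquad \sup_{\theta\in\Theta,\,y\in\RR}\|\nabla_\theta K_\theta(x,y)\|\le C(1+\|x\|).
\end{equation}

\textit{Step 1: positivity of $U$.} In this step $R$ has real coefficients, and we work in $\mathcal M_0$ under (A1) and in $\mathcal M$ under (A2). Put $g_j=g_{W^j}$ and $\dot g_j(t)=tg_j'(t)$. If $r\dot g_j=0$ with $r\neq 0$, then $rg_j$ has zero derivative on the interval required in Lemma~\ref{onlygauss}. It also tends to $0$ at $0$, so it vanishes on that interval, and the lemma shows that $W^j$ is Gaussian. Conversely, $\dot g_j$ is torsion if $W^j$ is Gaussian.

By Lemma~\ref{embed}, there is a linear map $\ell$ such that $q_j=\ell(\dot g_j)$ is non-zero exactly for the non-Gaussian components. Let $\mathcal H$ be the set of $\theta$ that have a zero coordinate, or for which the supports of two of the elements $[\,|\theta_j|\,]q_j$ intersect. This is a finite union of hyperplanes.

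Let $\theta_0\notin\mathcal H$ and $v^TUv=0$. Then $v^TS=0$ almost everywhere with respect to $F^Y$. By \eqref{gradient}, $S$ vanishes wherever the density $\sigma_0^{-1}\EE f^\epsilon((y-\beta_0^TX)/\sigma_0)$ of $Y$ does. So $v^TS=0$ Lebesgue almost everywhere, and for all $t$,
\[
0=\int e^{\ii ty}v^TS(y)\,dy=-\EE\big[v^TWe^{\ii t\theta_0^TW}\big].
\]
Where $\Phi_Y(t)\neq0$, this says that $\sum_jv_j(\Phi_{W^j}'/\Phi_{W^j})(\theta_{0,j}t)=0$. Taking real parts and multiplying by $t$, we obtain
\[
\sum_{j=1}^{d+1}\frac{v_j}{\theta_{0,j}}\,[\,|\theta_{0,j}|\,]\,\dot g_j=0 .
\]
Apply $\ell$. The resulting terms have disjoint supports, so $v_j=0$ for every non-Gaussian component. At most one term of the display then remains, and its coefficient must vanish too. Thus $v=0$.

\textit{Step 2: consistency.} Let $C_{n,\theta}(y)=n^{-1}\sum_iK_\theta(X_i,y)$, and let $C_\theta$ be its expectation, which is the distribution function of $\theta^TW$. For fixed $\theta$, the Dvoretzky--Kiefer--Wolfowitz inequality, applied to the $\beta^TX_i$ and to the $Y_i$, gives
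\[
\|C_{n,\theta}-C_\theta\|_\infty+\|F_n^Y-F^Y\|_\infty=O_\PP(n^{-1/2}).
\]
So $\DD_n(\theta_0)=O_\PP(n^{-1})$, and $\DD_n(\theta)$ converges in probability to $\mathcal D(\theta)=\int(F^Y-C_\theta)^2dF^Y$. By \eqref{gradient}, $\DD_n$ is Lipschitz on $\Theta$ with a constant that is $O_\PP(1)$, so the convergence is uniform.

If $\mathcal D(\theta)=0$, the continuous distribution functions $C_\theta$ and $F^Y$ agree on the support of $F^Y$, and by monotonicity they agree everywhere. Thus $\Theta_0$ is the zero set of the continuous function $\mathcal D$.

Comparing the criterion \eqref{estimator} at $\hat\theta_n=(\hat\beta_n,\hat\sigma_n)$ and at $\theta_0$ gives
\[
\DD_n(\hat\theta_n)=o_\PP(1),\qquad\|\hat\beta_n-\tilde\beta\|^2\le\|\beta_0-\tilde\beta\|^2+O_\PP(n^{-1/4}).
\]
By the first relation, the distance from $\hat\theta_n$ to $\Theta_0$ tends to $0$ in probability. If $\Theta_0=\{\theta_0\}$, this proves consistency, with or without the penalty. Otherwise the second relation gives $\|\hat\beta_n-\beta_0\|\le2\Delta/3+o_\PP(1)$, which excludes the other points of $\Theta_0$. Hence $\hat\theta_n\stackrel{\PP}{\to}\theta_0$.

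\textit{Step 3: the limit distribution.} Let $\|\cdot\|_n$ be the norm of $L_2(F_n^Y)$, and define
\[
\omega_\delta(x,y)=\sup_{\theta\in\Theta,\ \|\theta-\theta_0\|\le\delta}\|\nabla_\theta K_\theta(x,y)-\nabla_\theta K_{\theta_0}(x,y)\| .
\]
By Jensen's inequality, \eqref{gradient} and dominated convergence,
\[
\EE\sup_{\theta\in\Theta,\ \|\theta-\theta_0\|\le\delta}\|\nabla_\theta C_{n,\theta}-\nabla_\theta C_{n,\theta_0}\|_n^2\le\EE\,\omega_\delta(X_1,Y_1)^2\to0\qquad\text{as }\delta\to0 .
\]
Also, $\EE\|\nabla_\theta C_{n,\theta_0}-S\|_n^2=O(n^{-1})$, because the two samples are independent. So for any random sequence $h_n=o_\PP(1)$ with $\theta_0+h_n\in\Theta$,
\[
\|C_{n,\theta_0+h_n}-C_{n,\theta_0}-h_n^TS\|_n=o_\PP(\|h_n\|).
\]
The penalty changes by $O_\PP(n^{-3/4}\|h_n\|)$ between $\theta_0$ and $\theta_0+h_n$. Expanding the square and using the law of large numbers for $\int SS^TdF_n^Y$, we find that the whole criterion changes by
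\begin{equation}\label{quadratic}
-2h_n^TV_n+h_n^TUh_n+o_\PP\big(\|h_n\|^2+n^{-1/2}\|h_n\|\big),\qquad V_n=\frac1{n^2}\sum_{i,k=1}^n\zeta_i(Y_k)S(Y_k).
\end{equation}
Here $V_n$ is a V-statistic with bounded kernel, and $\EE\zeta_1(y)=0$ for every $y$. Hoeffding's decomposition gives
\[
V_n=\frac1n\sum_{i=1}^n\int\zeta_iS\,dF^Y+O_\PP(n^{-1}),
\]
so $\sqrt nV_n\stackrel{d}{\to}\mathcal N(0,\Omega)$.

For $\hat h_n=\hat\theta_n-\theta_0$, the expression in \eqref{quadratic} is non-positive. Since $U$ is positive definite, it follows that $\hat h_n=O_\PP(n^{-1/2})$. Now compare $\hat h_n$ with $h_n^*=U^{-1}V_n$, which is admissible with probability tending to one. This gives
\[
(\hat h_n-h_n^*)^TU(\hat h_n-h_n^*)=o_\PP(n^{-1}).
\]
Hence $\sqrt n\,\hat h_n=U^{-1}\sqrt n\,V_n+o_\PP(1)$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Azadkia and Balabdaoui(2024)]{AB24}
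M.~Azadkia and F.~Balabdaoui. Linear regression with unmatched data: a deconvolution perspective. \emph{Journal of Machine Learning Research}, 25, 2024. arXiv:2207.06320.

\bibitem[Balabdaoui and Chen(2026)]{BC26}
F.~Balabdaoui and J.~Chen. Semi-supervised learning in unmatched linear regression using an empirical likelihood approach. arXiv:2601.19649, 2026.

\bibitem[Balabdaoui et~al.(2021)]{BDD21}
F.~Balabdaoui, C.~R. Doss, and C.~Durot. Unlinked monotone regression. \emph{Journal of Machine Learning Research}, 22, 2021.

\bibitem[Balabdaoui et~al.(2025a)]{BDD25}
F.~Balabdaoui, A.~Di~Noia, and C.~Durot. Deconvolution in unlinked linear models. arXiv:2512.19929, 2025a.

\bibitem[Balabdaoui et~al.(2025b)]{BSS25}
F.~Balabdaoui, M.~Slawski, and J.~Steffani. Identifiability in unlinked linear regression: some results and open problems. arXiv:2507.14986, 2025b.

\bibitem[Bierstone and Milman(1988)]{BM88}
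E.~Bierstone and P.~D. Milman. Semianalytic and subanalytic sets. \emph{Publications Math\'ematiques de l'IH\'ES}, 67:5--42, 1988.

\bibitem[Carpentier and Schl\"uter(2016)]{CS16}
A.~Carpentier and T.~Schl\"uter. Learning relationships between data obtained independently. In \emph{Proceedings of AISTATS}, 2016.

\bibitem[Comon(1994)]{Comon94}
P.~Comon. Independent component analysis, a new concept? \emph{Signal Processing}, 36:287--314, 1994.

\bibitem[Evertse et~al.(2002)]{ESS02}
J.-H. Evertse, H.~P. Schlickewei, and W.~M. Schmidt. Linear equations in variables which lie in a multiplicative group. \emph{Annals of Mathematics}, 155:807--836, 2002.

\bibitem[Evertse and Zannier(2008)]{EZ08}
J.-H. Evertse and U.~Zannier. Linear equations with unknowns from a multiplicative group in a function field. \emph{Acta Arithmetica}, 133, 2008. arXiv:math/0401231.

\bibitem[Kagan et~al.(1973)]{KLR73}
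A.~M. Kagan, Yu.~V. Linnik, and C.~R. Rao. \emph{Characterization Problems in Mathematical Statistics}. Wiley, 1973.

\bibitem[Kahane(1954)]{Kah54}
J.-P. Kahane. Sur quelques probl\`emes d'unicit\'e et de prolongement relatifs aux fonctions approchables par des sommes d'exponentielles. \emph{Annales de l'Institut Fourier}, 5:39--130, 1954.

\bibitem[Linnik(1953)]{Lin53}
Yu.~V. Linnik. Linear forms and statistical criteria, I and II. \emph{Ukrainskii Matematicheskii Zhurnal}, 5, 1953.

\bibitem[Lukacs(1970)]{Luk70}
E.~Lukacs. \emph{Characteristic Functions}. Griffin, second edition, 1970.

\bibitem[Marcinkiewicz(1939)]{Mar39}
J.~Marcinkiewicz. Sur une propri\'et\'e de la loi de Gauss. \emph{Mathematische Zeitschrift}, 44:612--618, 1939.

\bibitem[Oleszkiewicz(2003)]{Ole03}
K.~Oleszkiewicz. On $p$-pseudostable random variables, Rosenthal spaces and $l_p^n$ ball slicing. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Mathematics 1807. Springer, 2003.

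\bibitem[Pananjady et~al.(2018)]{PWC18}
A.~Pananjady, M.~J. Wainwright, and T.~A. Courtade. Linear regression with shuffled data: statistical and computational limits of permutation recovery. \emph{IEEE Transactions on Information Theory}, 64:3286--3300, 2018.

\bibitem[Rigollet and Weed(2019)]{RW19}
P.~Rigollet and J.~Weed. Uncoupled isotonic regression via minimum Wasserstein deconvolution. \emph{Information and Inference}, 8:691--717, 2019.

\bibitem[Sch\"utzenberger(1965)]{Sch65}
M.~P. Sch\"utzenberger. On a factorisation of free monoids. \emph{Proceedings of the American Mathematical Society}, 16:21--24, 1965.

\bibitem[Schwartz(1947)]{Sch47}
L.~Schwartz. Th\'eorie g\'en\'erale des fonctions moyenne-p\'eriodiques. \emph{Annals of Mathematics}, 48:857--929, 1947.

\bibitem[Spitzer(1956)]{Spi56}
F.~Spitzer. A combinatorial lemma and its application to probability theory. \emph{Transactions of the American Mathematical Society}, 82:323--339, 1956.

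\bibitem[Steutel and van Harn(2004)]{SvH04}
F.~W. Steutel and K.~van Harn. \emph{Infinite Divisibility of Probability Distributions on the Real Line}. Marcel Dekker, 2004.

\bibitem[Tsakiris et~al.(2020)]{Tsakiris20}
M.~C. Tsakiris, L.~Peng, A.~Conca, L.~Kneip, Y.~Shi, and H.~Choi. An algebraic-geometric approach for linear regression without correspondences. \emph{IEEE Transactions on Information Theory}, 66, 2020. arXiv:1810.05440.

\end{thebibliography}
\end{document}
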